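\documentclass[12pt]{article}
\usepackage[T1]{fontenc}
\usepackage[letterpaper]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{lemma}{Lemma}[section]
\newtheorem{theorem}{Theorem}[section]
\newcommand{\G}{\mathcal{G}}
\newcommand{\E}{\mathcal{E}}
\newcommand{\Z}{\mathbb{Z}}
\renewcommand{\phi}{\varphi}

\title{Symmetries of Colorful Covers of Simple Polytopes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Every simple convex $n$-polytope $P$ has a {\em colorful cover\/} $P^c$, an abstract polytope whose vertices are vertices of $P$ with the facets through them colored. For the associahedron and the cyclohedron it is known that every automorphism of $P^c$ comes from a permutation of the colors and an automorphism of $P$. We prove this for all generalized associahedra and all graph associahedra, and in a stronger form: it holds for every automorphism of the uncolored graph of $P^c$. For an arbitrary $P$ with connected exchange graph, we show that $\Gamma(P^c)=S_n\times\Gamma(P)$ whenever, for some odd $p$, there are more than twice as many $p$-gons as $2p$-gons among the $2$-faces of $P$. In every rank $n\geq 3$ the factor two is best possible, and in general the index of $S_n\times\Gamma(P)$ in $\Gamma(P^c)$ is unbounded.
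\end{abstract}

\section{Introduction}

If the diagonals of a triangulated polygon are given distinct colors which are retained under flips, then the graph of the associahedron is replaced by a larger, edge colored graph. This graph is the $1$-skeleton of an abstract polytope, the colorful associahedron $\mathcal{A}_n^c$. Araujo-Pardo, Hubard, Oliveros \& Schulte~\cite{ahos} introduced this polytope and the colorful cyclohedron $\mathcal{Z}_n^c$, and proved that for $n\geq 2$ their automorphism groups are $S_n\times D_{n+3}$ and $S_n\times D_{n+2}$. Thus all symmetries come from recoloring and from the ordinary polytope. The present paper investigates how far this phenomenon extends.

The construction applies to every simple convex $n$-polytope $P$ and gives a colorful cover $P^c$. In dual form it is the complete unfolding of Izmestiev \& Joswig~\cite{ij}, and its covering group is Joswig's group of projectivities~\cite{joswig}. Devadoss \& Smith~\cite{ds} studied the covers of graph associahedra. For generalized associahedra one obtains the graph of labelled seeds of a cluster algebra of finite type. King \& Pressland~\cite{kp} and Lawson~\cite{lawson} determined those automorphisms of this graph which commute with all mutations and all relabellings. The groups of the ordinary polytopes are also known: see Chang \& Zhu~\cite{cz} and Josuat-Verg\`es~\cite{jv} for generalized associahedra, and Manneville \& Pilaud~\cite{mp} for graph associahedra. These results do not decide whether $P^c$ has {\em hidden symmetries}, that is, automorphisms which do not descend to $P$.

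We prove three results. First, let $m_k$ be the number of $k$-gonal $2$-faces of $P$. There are no hidden symmetries if $m_pm_{2p}=0$ for all odd $p$ (Theorem~\ref{nopair}). If the exchange graph is connected, it suffices that $m_p>2m_{2p}$ for a single odd $p$ (Theorem~\ref{count}).

Second, for all generalized associahedra and all graph associahedra we determine the full automorphism group of the graph of $P^c$, with the edge colors erased (Theorems~\ref{rigid}, \ref{cluster} and~\ref{graphassoc}). To our knowledge this is new even for $\mathcal{A}_n^c$ and $\mathcal{Z}_n^c$, since the groups in~\cite{ahos} consist only of the color respecting automorphisms. The corresponding fact for the graph of a simple convex polytope always holds, by Blind \& Mani-Levitska~\cite{bm} and Kalai~\cite{kalai}. For colorful covers we show by an example that it can fail.

Third, one would like the formula $\Gamma(P^c)=S_n\times\Gamma(P)$ to hold for every simple polytope with connected exchange graph. We disprove this in every rank $n\geq 3$. In fact, the index can be arbitrarily large, and the formula can already fail when $m_p=2m_{2p}>0$ (Theorem~\ref{hidden}). Our numerical condition is therefore sharp, although we do not classify the polytopes with hidden symmetries.

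Section~\ref{basic} collects the terminology, and Section~\ref{cover} describes the colorful cover. The automorphisms of the cover are treated in Section~\ref{aut} and those of its graph in Section~\ref{graph}. Section~\ref{families} applies the results to the two families of associahedra. Finally, Section~\ref{hid} constructs covers with hidden symmetries.

\section{Basic notions}
\label{basic}

We write $\Gamma(\cdot)$ for the automorphism group of a polytope or of an uncolored graph, and $D_m$ for the dihedral group of order $2m$.

Let $\G$ be a finite connected $n$-regular simple graph whose edges are colored from $R=\{1,\ldots,n\}$, with adjacent edges colored differently. An automorphism of $\G$ is {\em color respecting\/} if it permutes the color classes, and {\em color preserving\/} if it maps each class to itself. By connectedness, a color respecting automorphism is determined by its permutation of the colors and the image of one vertex. We need the following result from~\cite{colpoly}.

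\begin{theorem}
\label{colpo}
The graph $\G$ is the $1$-skeleton of a simple abstract $n$-polytope, its {\em colorful polytope}, whose $j$-faces are the components of the spanning subgraphs formed by the edges of $j$ given colors. The automorphisms of this polytope are precisely the color respecting automorphisms of $\G$.
\end{theorem}

Throughout, $P$ is a simple convex $n$-polytope with $n\geq 2$, and $m_k=m_k(P)$ is the number of its $2$-faces with $k$ vertices. When an edge is traversed from $v$ to $w$, it {\em leaves\/} the unique facet containing $v$ but not $w$, and {\em enters\/} the unique facet containing $w$ but not $v$. We call $P$ {\em flag\/} if any pairwise intersecting facets have a common point.

Let $G$ be a connected graph with $n+1$ nodes. A {\em tube\/} is a nonempty proper set of nodes inducing a connected subgraph. Two tubes are {\em compatible\/} if they are nested, or are disjoint and not joined by an edge. The {\em graph associahedron\/} of $G$ is a simple flag $n$-polytope with one facet for each tube, and two facets meet if and only if their tubes are compatible~\cite{cd}. The facet of a tube $t$ is the product of the graph associahedra of the subgraph induced on $t$ and of its {\em reconnected complement}, obtained by deleting $t$ and joining any two neighbors of $t$. Paths give the associahedra and cycles give the cyclohedra.

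The {\em generalized associahedron\/} of a finite crystallographic root system of rank $n$ is a simple flag $n$-polytope whose faces are products of generalized associahedra of parabolic subsystems~\cite{cfz,fzy}. Type $\mathsf{A}$ gives the associahedra, and types $\mathsf{B}$ and $\mathsf{C}$ give the cyclohedra.

\section{The colorful cover $P^c$}
\label{cover}

A {\em colored vertex\/} of $P$ is a pair $(v,\lambda)$, where $v$ is a vertex and $\lambda$ is a bijection from the set of facets containing $v$ to $R$. To {\em flip\/} the color $a$, move along the edge which leaves the facet of color $a$, give the color $a$ to the facet which is entered, and keep all other colors. The colored vertices and flips form a properly edge colored $n$-regular graph $\E(P)$, the {\em exchange graph}, which covers the graph of $P$. The group $S_n\times\Gamma(P)$ acts faithfully on $\E(P)$ by
\[ (\sigma,\gamma)(v,\lambda)=(\gamma(v),\sigma\lambda\gamma^{-1}), \]
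and $(\sigma,\gamma)$ permutes the edge colors according to $\sigma$.

The subgroup $S_n$ is transitive on the components of $\E(P)$. Fix a component $\G^c(P)$, and define the {\em colorful cover\/} $P^c$ to be its colorful polytope. Let $\Pi$ and $\Lambda$ be the stabilizers of $\G^c(P)$ in $S_n$ and in $S_n\times\Gamma(P)$, respectively. Then
\[ \Pi\leq\Lambda\leq\Gamma(P^c)\leq\Gamma(\G^c(P)), \]
and $\Pi$ acts regularly on each fiber of the projection of $\G^c(P)$ onto the graph of $P$. The graph $\E(P)$ is connected if and only if $\Pi=S_n$, and then $\Lambda=S_n\times\Gamma(P)$. For the associahedron and the cyclohedron we recover the polytopes of~\cite{ahos}.

A face of $P^c$ with color set $C$ projects onto the face of $P$ cut out by the facets whose colors are not in $C$, and every face of $P$ arises in this way. In particular, the boundary of a $2$-face of $P$ is traversed by flipping two colors $a,b$ alternately. One circuit restores the coloring if the face is an even polygon, and interchanges $a$ and $b$ if it is an odd polygon. So a $k$-gon lifts to $k$-gons if $k$ is even, and to $2k$-gons if $k$ is odd. In the latter case we call the lifted faces {\em doubled}. The transposition $(a\,b)$ takes each vertex of a doubled face with colors $a,b$ to the opposite vertex of that face. It therefore lies in $\Pi$, and we call it the {\em half-turn\/} of the face.

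The first lemma is due to Joswig~\cite{joswig}. We include the short proof.

\begin{lemma}
\label{gen}
The group $\Pi$ is generated by the half-turns of the doubled faces. Hence it is the product of the symmetric groups on its orbits in $R$.
\end{lemma}

\begin{proof}
Let $\Pi_0$ be generated by the half-turns. Then $\G^c(P)/\Pi_0$ is a connected covering of the graph of $P$, of degree $[\Pi:\Pi_0]$, in which all lifts of the boundaries of $2$-faces are closed. It extends to a covering of the $2$-skeleton of $P$, which is simply connected. Thus $\Pi_0=\Pi$. The second statement holds for every group generated by transpositions.
\end{proof}

For labelled seeds, part (b) of the next lemma is close to a theorem of Lawson~\cite{lawson}.

\begin{lemma}
\label{lifts}
(a) $\Lambda\cong\Pi\rtimes\Gamma(P)$. The product is direct if at most one orbit of $\Pi$ in $R$ has more than one element.\\
(b) $\Lambda$ is the normalizer of $\Pi$ in $\Gamma(P^c)$.
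\end{lemma}

\begin{proof}
Since $S_n$ is transitive on the components, $\Lambda\to\Gamma(P)$ is onto, with kernel $\Pi$. If $(\sigma,\gamma)\in\Lambda$, then $\sigma$ permutes the orbits of $\Pi$. By Lemma~\ref{gen}, the coset $\Pi\sigma$ contains exactly one permutation which is increasing on each orbit. These permutations define a complement to $\Pi$ in $\Lambda$. If there is at most one nontrivial orbit, they fix it pointwise and so centralize $\Pi$. This proves (a).

Now let $\phi\in\Gamma(P^c)$ normalize $\Pi$. Then $\phi$ permutes the fibers and induces a permutation of the vertices of $P$. This permutation takes faces to faces, since these are the projections of the faces of $P^c$. Multiplying by an element of $\Lambda$, we may thus assume that $\phi$ preserves every fiber and fixes a vertex. The neighbors of a vertex lie in distinct fibers, so $\phi$ is trivial by connectedness.
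\end{proof}

\section{The automorphism group of $P^c$}
\label{aut}

By Lemmas~\ref{gen} and~\ref{lifts}, we have to understand the conjugates of the half-turns.

\begin{lemma}
\label{conj}
Let $\phi\in\Gamma(P^c)$, and let $E$ be a doubled face with half-turn $\tau$. If $\phi(E)$ is also doubled, then its half-turn is $\phi\tau\phi^{-1}$.
\end{lemma}

\begin{proof}
Both automorphisms interchange the two colors of $\phi(E)$, fix all other colors, and take each vertex of $\phi(E)$ to the opposite vertex. Hence they coincide.
\end{proof}

\begin{theorem}
\label{nopair}
If $m_pm_{2p}=0$ for every odd $p$, then $\Gamma(P^c)=\Lambda\cong\Pi\rtimes\Gamma(P)$.
\end{theorem}

\begin{proof}
A $2$-face of $P^c$ is now doubled if and only if it has $2p$ vertices for some odd $p$ with $m_p>0$. So every automorphism permutes the doubled faces. By Lemmas~\ref{conj} and~\ref{gen} it normalizes $\Pi$, and Lemma~\ref{lifts} applies.
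\end{proof}

If the exchange graph is connected, a much weaker hypothesis is enough.

\begin{theorem}
\label{count}
Suppose $\E(P)$ is connected, and let $p$ be odd with $m_p>0$. Then
\[ [\,\Gamma(P^c):S_n\times\Gamma(P)\,]\;\leq\;\Big\lfloor 1+\frac{2m_{2p}}{m_p}\Big\rfloor^{\,n-1}. \]
In particular, if $m_p>2m_{2p}$ for some odd $p$, then $\Gamma(P^c)=S_n\times\Gamma(P)$.
\end{theorem}

\begin{proof}
Let $K$ be the group of color preserving automorphisms. Then $\Gamma(P^c)=K\rtimes S_n$, and by Lemma~\ref{lifts}(b) the centralizer of $S_n$ in $K$ is $K\cap\Lambda=\Gamma(P)$. We must bound its index in $K$.

Fix a transposition $\tau=(a\,b)$. Let $\Omega$ be the set of $2p$-gonal $2$-faces of $P^c$ with colors $a,b$, and let $\Omega_0$ consist of the doubled ones. The facets containing a given $2$-face of $P$ can be colored from $R\setminus\{a,b\}$ in $(n-2)!$ ways. Each such coloring gives one $2$-face of $P^c$ if the polygon is odd, and two if it is even. Thus
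\[ |\Omega_0|=(n-2)!\,m_p,\qquad |\Omega|=(n-2)!\,(m_p+2m_{2p}). \]
The group $K$ acts on $\Omega$. If $g,h\in K$ and $g(\Omega_0)$ meets $h(\Omega_0)$, then $h^{-1}g$ commutes with $\tau$, by Lemma~\ref{conj}. So representatives of distinct left cosets of the centralizer $C_K(\tau)$ give disjoint images of $\Omega_0$, and
\[ [K:C_K(\tau)]\leq |\Omega|/|\Omega_0|=1+2m_{2p}/m_p. \]
As $S_n$ is generated by $n-1$ transpositions, its centralizer is the intersection of $n-1$ such subgroups.
\end{proof}

\section{The automorphism group of the graph $\G^c(P)$}
\label{graph}

We now erase the edge colors. Call $P$ {\em locally associahedral\/} if $n\geq 3$, $P$ is flag, and each $3$-face of $P$ is combinatorially a prism over a quadrilateral, pentagon or hexagon, or the graph associahedron of a connected graph with four nodes. In the lemmas of this section $P$ is locally associahedral. Its $2$-faces then have $4$, $5$ or $6$ vertices, and those of $P^c$ have $4$, $10$ or $6$. Our goal is to recognize the latter among the cycles of $\G^c(P)$. The difficulty is that not every $10$-cycle is a face.

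Two edges of $P$ with a common vertex form a {\em corner}. It lies in a unique $2$-face, and we call it {\em quadrilateral}, {\em pentagonal\/} or {\em hexagonal\/} accordingly. The same names apply to the corners of $\G^c(P)$ above it. Since $P$ is flag, we have the following principle.
\begin{equation}
\label{flag}
\mbox{\parbox{4.8in}{If two facets both meet a face $E$ but have no common point in $E$, then they are disjoint.}}
\end{equation}
In particular, the facet left by an edge is disjoint from the facet entered by it.

We must know which $3$-faces contain two adjacent pentagons. Prisms do not. For a graph with four nodes, a tube with two nodes gives a quadrilateral. A tube with three nodes gives a pentagon exactly when it induces a path, and a single node gives a pentagon exactly when its reconnected complement is a path. Distinct tubes with three nodes are incompatible, and in the $4$-cycle, $K_4-e$ and $K_4$ no single node gives a pentagon. This leaves three graphs.
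\begin{itemize}
\item The {\em path}. We use the usual model, in which the facets are the diagonals $ij$ of a hexagon with vertices $0,\ldots,5$. The pentagons are the six short diagonals.
\item The {\em claw}, with center $0$ and leaves $1,2,3$. The pentagons are the tubes $i$ and $0ij$, where $i,j$ are leaves.
\item The {\em paw}, a triangle $012$ with a node $3$ joined to $0$. The pentagons form two adjacent pairs, $\{1,013\}$ and $\{2,023\}$, and there are no other adjacencies among them.
\end{itemize}

The statement about $5$-cycles in the next lemma is known (see~\cite{pps}).

\begin{lemma}
\label{short}
(a) The graph of $P$ has no triangles, and each of its $5$-cycles bounds a $2$-face.\\
(b) If the corner of a path $v_0v_1v_2$ is not quadrilateral, then the facet left by the first edge is disjoint from the facet entered by the second.\\
(c) If the two corners of a path $v_0v_1v_2v_3$ lie in distinct pentagons, then the facet left by the first edge is disjoint from the facet entered by the third.
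\end{lemma}

\begin{proof}
(a) In a triangle $uvw$, the vertex $w$ would lie both in the facet left by $uv$ and in the facet entered by $uv$, contrary to (\ref{flag}). Now suppose the $5$-cycle $v_0\ldots v_4$ is not contained in the $2$-face through $v_0,v_1,v_2$. Then some facet $F$ contains $v_0,v_1,v_2$ but not $v_3$ (say). The facet $F'$ entered by $v_2v_3$ is disjoint from $F$, and it contains $v_4$ but not $v_0$. Hence $v_2v_3$ and $v_4v_0$ are flips of the same color, and the path $v_2v_3v_4v_0$ lies in a $2$-face. The facet $F$ meets this polygon in a proper face containing $v_0$ and $v_2$. So $v_0v_1v_2$ is a triangle, a contradiction.

(b) The two facets meet the polygon of the corner in the edges just before $v_0$ and just after $v_2$. These edges are disjoint, since the polygon has at least five vertices. Now apply (\ref{flag}).

(c) The path lies in a $3$-face $Q$, and the two pentagons $X,Y$ are adjacent facets of $Q$. By (\ref{flag}) we may work inside $Q$. The two facets in question are obtained by flipping $Y$ at one end of the edge $X\cap Y$ and flipping $X$ at the other end. The table lists all adjacent pairs $X,Y$ up to symmetry, with the results for both choices of ends.
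\[
\begin{array}{l|l|ll}
Q & X,\,Y & \multicolumn{2}{l}{\mbox{resulting pairs of facets}}\\ \hline
\mbox{path} & 02,\ 24 & (03,\,15) & (35,\,14)\\
\mbox{path} & 02,\ 35 & (04,\,15) & (24,\,13)\\
\mbox{claw} & 1,\ 2 & (013,\,02) & (01,\,023)\\
\mbox{claw} & 1,\ 012 & (3,\,0) & (013,\,02)\\
\mbox{paw} & 1,\ 013 & (012,\,03) & (12,\,0)
\end{array}
\]
Each resulting pair consists of crossing diagonals or of incompatible tubes.
\end{proof}

\begin{lemma}
\label{words}
(a) Every $4$-cycle of $\G^c(P)$, and every $6$-cycle without quadrilateral corners, is a $2$-face of $P^c$.\\
(b) A $10$-cycle of $\G^c(P)$ with only pentagonal corners uses at most three colors.
\end{lemma}

\begin{proof}
No color occurs exactly once on a cycle, since the facet of that color would have changed. So a $4$-cycle uses two colors and is a face.

Now let $W$ be a cycle without quadrilateral corners, on which a color $a$ occurs exactly twice. Write its cyclic word of colors as $a\,u\,a\,u'$. The first $a$ leaves a facet $F$, and the second $a$ enters $F$ again. By Lemma~\ref{short}(b), the facet entered at the first letter $x$ of $u$ is disjoint from $F$, so it must be left before $F$ is entered again. Hence $x$ is repeated in $u$, and $u$ has length at least $3$. The same holds for $u'$, so $W$ has length at least $8$. It follows that on a $6$-cycle without quadrilateral corners, each color used occurs at least three times. There are then only two colors, and (a) is proved.

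Let $W$ be as in (b). If no color occurs exactly twice, there are at most three colors. Otherwise, keep the above notation and let $y$ be the second letter of $u$. The colors $a,x,y$ are distinct, so Lemma~\ref{short}(c) shows that $y$ is also repeated in $u$. Hence $u$ and $u'$ have length at least $4$, and therefore exactly $4$. This forces $u=xyxy$ and $u'=x'y'x'y'$. If $x$ or $y$ were missing from $u'$, it would occur exactly twice on $W$, with a single letter in between. We have just seen that this is impossible. So $W$ uses only $a,x,y$.
\end{proof}

\begin{lemma}
\label{decagon}
Let $W$ be a $10$-cycle of $\G^c(P)$ with only pentagonal corners. Then $W$ is a $2$-face of $P^c$ if and only if no two opposite vertices of $W$ are joined by more than two paths of length five.
\end{lemma}

\begin{proof}
By Lemma~\ref{short}(a), a closed walk of length five in the graph of $P$ is the boundary of a pentagon. A lift of it uses two colors and interchanges them. If $W$ is a face with colors $a,b$, then opposite vertices of $W$ differ by $(a\,b)$. So a path of length five between them uses only $a$ and $b$, and is one of the two halves of $W$.

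Now suppose $W$ is not a face. By Lemma~\ref{words}(b), its projection $\overline W$ is a closed walk without backtracking in a $3$-face $Q$. Some two consecutive corners of $\overline W$ lie in distinct pentagons, so $Q$ comes from the path, the claw or the paw. Moreover, $\overline W$ does not {\em split}, meaning that no five consecutive edges form a closed walk. Otherwise both halves would bound pentagons, the two transpositions would cancel, and $W$ would use only two colors.

For the paw, $\overline W$ can change pentagons only along the common edge of an adjacent pair. After doing so it must go all the way round the new pentagon. So it splits, which is a contradiction.

For the claw, put $v_*=\{1,2,3\}$ and $v_{ij}=\{i,j,0ij\}$. The neighbors of $v_*$ are the three vertices $v_{ij}$, and every edge common to two pentagons contains some $v_{ij}$. Thus $\overline W$ visits such a vertex. If it leaves $v_{ij}$ other than towards $v_*$, it arrives at $\{i,0i,0ij\}$ (say). Since it avoids the corners of the quadrilaterals and the hexagon, it then either goes round the pentagon $0ij$ back to $v_{ij}$, or follows the pentagon $i$ and reaches $v_{ik}$ after three edges in all. The first option splits $\overline W$. So $\overline W$ consists of pieces of length $3$ and of passages of length $2$ through $v_*$, and no two passages are consecutive. As the total length is $10$, there are two of each kind, in alternating order. The two visits to $v_*$ are then five steps apart, again a contradiction.

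Hence $Q$ is the associahedron. Put $T=\{02,24,04\}$ and $T'=\{13,35,15\}$. Each of the other twelve triangulations lies on exactly one quadrilateral, around which fans and zigzags alternate. The edge leading away from the quadrilateral joins a fan to $T$ or $T'$, and joins a zigzag to another zigzag. At each of these twelve vertices, $\overline W$ uses exactly one edge of the quadrilateral. So $\overline W$ consists of two {\em segments\/} of length five, each of the form
\[ (T\mbox{ or }T'),\ \mbox{fan},\ \mbox{zigzag},\ \mbox{zigzag},\ \mbox{fan},\ (T\mbox{ or }T'). \]
Since $\overline W$ does not split, one segment runs from $T$ to $T'$. There are $3\cdot2\cdot2=12$ segments starting at $T$. Six of them go round a pentagon and return to $T$. The other six are the images of
\begin{align*}
(02,24,04)&\to(02,03,04)\to(13,03,04)\\
&\to(13,14,04)\to(13,14,15)\to(13,35,15)
\end{align*}
under the symmetries of the hexagon which preserve $T$. Here the position in a triple records the color. This segment carries the color of each diagonal $\{i,j\}$ of $T$ to the diagonal $\{i+1,j+1\}$ of $T'$. Its images under the two rotations of order three do the same. So the lifts of these three segments from a common starting point have a common endpoint. By symmetry, the three mirror images have this property too. Thus two opposite vertices of $W$ are joined by three paths of length five.
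\end{proof}

\begin{theorem}
\label{rigid}
If $P$ is locally associahedral, then
\[ \Gamma(\G^c(P))=\Gamma(P^c)=\Lambda\cong\Pi\rtimes\Gamma(P). \]
\end{theorem}

\begin{proof}
Let $\phi$ be an automorphism of the uncolored graph. By Lemma~\ref{words}(a), it preserves the quadrilateral faces and corners, and then also the hexagonal faces and corners. Hence it preserves the pentagonal corners and, by Lemma~\ref{decagon}, the decagonal faces. So $\phi$ takes two-colored cycles to two-colored cycles.

At each vertex $t$, the map $\phi$ induces a permutation $\sigma_t$ of the colors. Let $tt'$ be an edge of color $a$. Clearly $\sigma_t(a)=\sigma_{t'}(a)$. For $b\neq a$, the cycle through $tt'$ with colors $a,b$ has a two-colored image, so $\sigma_t(b)=\sigma_{t'}(b)$. Thus $\sigma_t$ does not depend on $t$, and $\phi\in\Gamma(P^c)$ by Theorem~\ref{colpo}. Finally, Theorem~\ref{nopair} applies because $m_k=0$ for $k\notin\{4,5,6\}$.
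\end{proof}

The condition on $3$-faces cannot be weakened to the corresponding condition on $2$-faces. Consider the flag $3$-polytope with vertices $o_j,s_j$ and edges $o_jo_{j+1}$, $o_js_j$, $s_js_{j+2}$, for $j\in\Z_8$. It has two quadrilaterals and eight pentagons, and its exchange graph is connected. The zigzag $o_0\ldots o_7$ lifts to two $24$-cycles. One of them has vertices $z_j$ $(j\in\Z_{24})$, with $z_j$ over $o_j$ and $z_jz_{j+1}$ of color $j \bmod 3$. Let $y_j$ be the third neighbor of $z_j$. At $y_j$, the edges towards $s_{j+2}$ and $s_{j-2}$ have colors $j$ and $j-1$. It follows that $y_j$ and $y_{j+12}$ are opposite vertices of a quadrilateral, whose other two vertices are not among the $y_l$. So the map which sends $z_j$ to $z_{j+12}$ and $y_j$ to $y_{j+12}$, and fixes all other vertices, is a graph automorphism. It is nontrivial but fixes a vertex and all its neighbors. Hence it is not color respecting.

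\section{Generalized associahedra and graph associahedra}
\label{families}

For the two families of Section~\ref{basic}, it only remains to identify $\Pi$.

\begin{theorem}
\label{cluster}
Let $P$ be the generalized associahedron of an irreducible crystallographic root system of rank $n\geq 3$. Then
\[
\Gamma(\G^c(P))=\Gamma(P^c)\cong
\left\{\begin{array}{ll}
S_n\times\Gamma(P) & \mbox{in types } \mathsf{A}_n,\mathsf{D}_n,\mathsf{E}_n,\\
S_{n-1}\times\Gamma(P) & \mbox{in types } \mathsf{B}_n,\mathsf{C}_n,\\
(S_2\times S_2)\rtimes\Gamma(P) & \mbox{in type } \mathsf{F}_4.
\end{array}\right.
\]
\end{theorem}

\begin{proof}
The $3$-faces have types $\mathsf{A}_3$, $\mathsf{B}_3$, $\mathsf{C}_3$, $\mathsf{A}_2\times\mathsf{A}_1$, $\mathsf{B}_2\times\mathsf{A}_1$ or $\mathsf{A}_1^3$, so $P$ is locally associahedral. Colored vertices are labelled seeds, and flips are mutations. At a seed with exchange matrix $(b_{ij})$, the corner with colors $i,j$ is pentagonal if and only if $|b_{ij}b_{ji}|=1$ (see~\cite{fz}). There is a seed whose diagram is the Dynkin diagram, so each simple edge of that diagram gives a transposition in $\Pi$. On the other hand, all seeds in $\G^c(P)$ satisfy $d_ib_{ij}=-d_jb_{ji}$ with the same positive numbers $d_i$. Hence a half-turn can interchange $i$ and $j$ only if $d_i=d_j$. By Lemma~\ref{gen}, the orbits of $\Pi$ are therefore the components of the Dynkin diagram after removal of its double edge, if it has one. Now apply Theorem~\ref{rigid} and Lemma~\ref{lifts}(a).
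\end{proof}

The groups $\Gamma(P)$ are given in~\cite{cz,jv}. For example, in types $\mathsf{E}_6$, $\mathsf{E}_7$, $\mathsf{E}_8$ we obtain $S_6\times D_{14}$, $S_7\times D_{10}$, $S_8\times D_{16}$, and in type $\mathsf{F}_4$ a group of order $112$.

\begin{theorem}
\label{graphassoc}
Let $P$ be the graph associahedron of a connected graph with $n+1\geq 4$ nodes and vertex connectivity $k$ (with $k=n$ for the complete graph). Then
\[ \Gamma(\G^c(P))=\Gamma(P^c)\cong S_{n+1-k}\times\Gamma(P). \]
\end{theorem}

\begin{proof}
The faces of $P$ are products of graph associahedra of connected graphs, so $P$ is locally associahedral. Devadoss \& Smith~\cite{ds} showed that each vertex of $P$ involves exactly one tube of each size $n+2-k,\ldots,n$, and that the components of $\E(P)$ correspond to the $n!/(n+1-k)!$ ways of coloring these $k-1$ tubes. So $\Pi$ is the symmetric group on the remaining colors. Again apply Theorem~\ref{rigid} and Lemma~\ref{lifts}(a).
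\end{proof}

In particular, the uncolored graphs of $\mathcal{A}_n^c$ and $\mathcal{Z}_n^c$ have automorphism groups $S_n\times D_{n+3}$ and $S_n\times D_{n+2}$ for all $n\geq 2$. (The graph of $\mathcal{A}_2^c$, which is not covered above, is a $10$-cycle.)

\section{Colorful covers with hidden symmetries}
\label{hid}

In this final section we show that Theorem~\ref{count} is sharp. The idea is to start from a sphere with holes which has a rotational symmetry, and to close the holes by folding them. The folding destroys the symmetry, but it reappears in the colorful cover.

We work with the dual simplicial $(n-1)$-sphere. Its {\em chambers\/} and {\em ridges\/} are the simplices of dimensions $n-1$ and $n-2$. The {\em degree\/} of an $(n-3)$-simplex is the number of chambers containing it, which is the number of vertices of the dual $2$-face. A simplicial sphere is {\em polytopal\/} if it is isomorphic to the boundary complex of a convex polytope. This property is preserved by stellar subdivisions and by connected sums along chambers. We use the theorem of Adiprasito \& Izmestiev~\cite{ai} that every PL sphere has a polytopal iterated barycentric subdivision. A vertex coloring is {\em proper\/} if adjacent vertices have distinct colors. Put $\tau_i=(i\;\,i+1)$.

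\begin{lemma}
\label{holes}
Let $n\geq 3$ and $d\geq 2$, and let $p$ be odd and sufficiently large. Then there exist a connected triangulated $(n-1)$-manifold $M$ with boundary components $H_1,\ldots,H_{n-1}$, an automorphism $\rho$ of $M$, an involutory automorphism $r$ of $\partial M$, and a proper vertex coloring $\kappa$ of $M$ with colors in $R$, with the following properties.\\
(a) Both $\rho$ and $r$ preserve each $H_i$, the order of $\rho$ is $2d$, and $r\rho=\rho^{-1}r$ on $\partial M$.\\
(b) $\kappa\rho=\kappa$ on $M$, and $\kappa r=\tau_i\kappa$ on $H_i$.\\
(c) Identifying each simplex of $\partial M$ with its image under $r$ gives a polytopal simplicial sphere $\Delta$.\\
(d) Exactly two $(n-3)$-simplices of $\Delta$ have degree $p$, and exactly $d-1$ have degree $2p$.
\end{lemma}

\begin{proof}
{\em Step 1: the sphere.} Let $A$ be the boundary of an $(n-2)$-simplex with vertices $w_1,\ldots,w_{n-1}$, and let $C$ be the cycle with vertex set $\Z_{4d}$. The join $A*C$ is a PL $(n-1)$-sphere. Let $\rho$ and $r$ act trivially on $A$, and on $C$ by $\rho(j)=j+2$ and $r(j)=-j$. Call the {\em sector\/} $A*[j,j+1]$ even or odd according to the parity of $j$. Then $\rho$ preserves the parity of the sectors and $r$ reverses it. Also, $r$ fixes the {\em mirror\/} $(A*0)\cup(A*2d)$ pointwise and interchanges the two balls which it bounds.

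In the second barycentric subdivision, the closed stars of the $w_i$ are disjoint. Deleting the open stars gives a connected manifold $M_0$, whose boundary components $H_i$ are the links of the $w_i$. The mirror cuts $M_0$ into two halves. Each half is a PL ball, since it arises from a ball by removing disjoint balls, each meeting its boundary in an $(n-2)$-ball (see~\cite[Ch.~3]{rs}). The identification in (c) glues the two halves along their entire boundaries, and so produces a PL sphere. After one barycentric subdivision this sphere is a simplicial complex. By~\cite{ai}, an iterated barycentric subdivision $M_1$ of $M_0$, with at least one iteration, satisfies (a) and (c).

{\em Step 2: the coloring.} The vertices of $M_1$ in $H_i$ are the barycenters of the simplices in the preceding subdivision of $H_i$. Assign the $n-2$ colors other than $i,i+1$ to the dimensions $0,\ldots,n-3$, and color these barycenters accordingly. The barycenter of an $(n-2)$-simplex lies in the interior of a sector. Give it color $i$ if the sector is even, and $i+1$ if it is odd. Give all vertices outside $\partial M_1$ color $1$. This coloring satisfies (b) and is proper on $\partial M_1$.

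We make it proper everywhere by stellar subdivisions. This is an equivariant version of a known method (see~\cite{ij,ikn}). Being a barycentric subdivision, $M_1$ has the following property.
\begin{equation}
\label{orbit}
\mbox{No two distinct vertices in the same $\langle\rho\rangle$-orbit are adjacent.}
\end{equation}
Suppose both ends of an edge $e$ have color $a$. By (\ref{orbit}), no simplex contains two edges of the orbit of $e$. Subdivide all edges of this orbit, and give the new vertices color $a+1$ (mod $n$). The new vertices are pairwise non-adjacent, so (\ref{orbit}) persists. The boundary is not changed, and the glued sphere undergoes stellar subdivisions. Hence (a), (b) and (c) persist as well.

To see that this process stops, regard the colors on a chamber as $n$ tokens placed on $\Z_n$. When the chamber is split, each of the two pieces inherits these tokens, except that one token advances one place from a position holding at least two. An occupied position never becomes empty. A further split is possible only if some position is empty. That position has then always been empty, so each token has advanced fewer than $n$ places. Thus any sequence of successive splits of a chamber has length at most $n^2$. We end with a properly colored complex $M_2$ satisfying (a), (b), (c) and (\ref{orbit}).

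{\em Step 3: the degrees.} Choose an $(n-3)$-simplex $\beta$ of $H_1\cap(A*0)$, and put $\beta_j=\rho^j(\beta)$ for $j\in\Z_{2d}$. Since $\beta$ does not lie in $A$, these simplices are distinct, and $r(\beta_j)=\beta_{-j}$. The map $r$ fixes $\beta$ pointwise and interchanges the two ridges of $H_1$ containing $\beta$. By (b), the vertices of $\beta$ have colors $3,\ldots,n$, and the link of $\beta$ in $M_2$ is a path from a vertex of color $1$ to a vertex of color $2$. The colors $1,2$ alternate along this path, so $\beta$ has odd degree $p_0$ in $M_2$.

Choose a chamber $\omega\supset\beta$. By (\ref{orbit}), the chamber $\rho^j(\omega)$ contains $\beta_j$ and no other $\beta_l$. For $s\geq 2$, let $Z$ be the join of a $2s$-cycle with the boundary of the $(n-2)$-dimensional cross-polytope. This sphere is polytopal and has a proper $n$-coloring. Its $(n-3)$-simplices have degree $2s$ if they lie in the cross-polytope, and degree $4$ otherwise. Replace the interior of $\omega$ by $Z$ with one open chamber removed, matching $\beta$ with a simplex of the cross-polytope. Extend the coloring, and make the corresponding replacement in every $\rho^j(\omega)$. The resulting complex $M$ still satisfies (a) and (b). It satisfies (c) because the glued sphere has changed by connected sums.

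In $M$, each $\beta_j$ has degree $p:=p_0+2s-2$. In $\Delta$, the simplices $\beta_0$ and $\beta_d$ have degree $p$, while the other $\beta_j$ are identified in pairs and give $d-1$ simplices of degree $2p$. Every other degree in $\Delta$ is either $2s$ or bounded independently of $s$. So (d) holds for all large $s$.
\end{proof}

\begin{theorem}
\label{hidden}
Let $n\geq 3$ and $d\geq 2$. For every sufficiently large odd $p$, there is a simple convex $n$-polytope $P$ with connected exchange graph such that
\[ m_p=2,\qquad m_{2p}=d-1,\qquad [\,\Gamma(P^c):S_n\times\Gamma(P)\,]\geq d. \]
\end{theorem}

\begin{proof}
Let $P$ be dual to the sphere $\Delta$ of Lemma~\ref{holes}. Then $m_p$ and $m_{2p}$ are as stated. A colored vertex of $P$ is a chamber with a proper coloring. We write it as $(\omega,\sigma)$, where $\omega$ is a chamber of $M$, $\sigma\in S_n$, and the coloring is the restriction of $\sigma\kappa$ to $\omega$. Flips are of two kinds.
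\begin{itemize}
\item If $\omega$ and $\omega'$ share an interior ridge $\xi$ of $M$, then $(\omega,\sigma)$ is joined to $(\omega',\sigma)$.
\item If $\omega$ contains a ridge $\xi$ of $H_i$, and $\omega'$ contains $r(\xi)$, then $(\omega,\sigma)$ is joined to $(\omega',\sigma\tau_i)$. This follows from Lemma~\ref{holes}(b).
\end{itemize}
In both cases the edge has the color which $\sigma\kappa$ does not use on $\xi$. Since $M$ is a connected manifold and the $\tau_i$ generate $S_n$, the graph $\E(P)$ is connected.

Now define
\[ g(\omega,\sigma)=(\rho^{\epsilon}(\omega),\sigma),\qquad\mbox{where }\epsilon=\operatorname{sgn}\sigma. \]
This bijection clearly preserves the edges of the first kind. For an edge of the second kind, $\rho^\epsilon(\omega)$ contains the ridge $\rho^\epsilon(\xi)$ of $H_i$, and $\rho^{-\epsilon}(\omega')$ contains $\rho^{-\epsilon}r(\xi)=r\rho^{\epsilon}(\xi)$. As $\sigma\tau_i$ has sign $-\epsilon$, the images of the two ends are again adjacent. Since $\kappa\rho=\kappa$, all edge colors are preserved. Thus $g$ is a color preserving automorphism of $P^c$.

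A color preserving element of $S_n\times\Gamma(P)$ commutes with $\tau_1$, which acts by $(\omega,\sigma)\mapsto(\omega,\tau_1\sigma)$. But $g^j$ commutes with $\tau_1$ only if $\rho^j=\rho^{-j}$, that is, only if $d$ divides $j$. Hence $1,g,\ldots,g^{d-1}$ lie in distinct cosets of $S_n\times\Gamma(P)$.
\end{proof}

For $d=2$ we obtain a polytope $P$ with hidden symmetries and $m_p=2m_{2p}>0$. So the condition $m_p>2m_{2p}$ in Theorem~\ref{count} cannot be relaxed to $m_p\geq 2m_{2p}>0$ in any rank $n\geq 3$. The connectedness of the exchange graph is also needed. In fact, the product of this polytope with a $p$-gon satisfies $m_p>2m_{2p}$, and the automorphism $g\times\mathrm{id}$ of its colorful cover does not descend.

\end{document}
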